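\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fa}{\mathfrak{a}}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\vspace{1ex}}

\begin{document}

\begin{center}
{\Large\bf Space-time decay of viscous flow past a translating rigid body:
a proof by energy estimates and duality.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
P.~Deuring proved pointwise decay estimates, in space and time simultaneously,
for Oseen and Navier-Stokes flows outside a Lipschitz body in 3D. We derive
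these estimates, in a slightly stronger form, from the energy inequality and
the fact that the wake of the adjoint problem points upstream. Neither layer
potentials nor boundary integral equations are used. The purely spatial
estimates, which the original proof takes from earlier articles, are proved
along the way.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be open and bounded with connected Lipschitz boundary,
put $D:=\R^3\setminus\overline\Omega$, and fix $\tau>0$. We consider the Oseen
system
\begin{equation}\label{oseen}
\partial_tu-\Delta u+\tau\,\partial_1u+\nabla\pi=f,\quad \dv u=0
\quad\text{in } D\times(0,\infty)
\end{equation}
under the side conditions
\begin{equation}\label{side}
u(t)|\partial\Omega=b(t),\quad u(x,t)\to0\ \ (|x|\to\infty),\quad u(0)=a .
\end{equation}
We also consider the nonlinear problem in which $f$ is replaced by $f+F$, where
\begin{equation}\label{F}
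F:=-\tau\,(u\cdot\nabla)u-\widetilde\tau\,(U\cdot\nabla)u
-\widetilde\tau\,(u\cdot\nabla)U .
\end{equation}
For $\widetilde\tau=0$ this describes Navier-Stokes flow past a steadily
translating body. For $\widetilde\tau=\tau$ it describes a perturbation of a
stationary flow $U$ past that body. The wake is measured by the weight
$\nu(x):=1+|x|-x_1$.

Improving on Mizumachi \cite{Miz}, Deuring \cite{De09,De13a,De13b} showed for
suitable data that
$|\partial_x^\alpha u(x,t)|\le C(|x|\nu(x))^{-1-|\alpha|/2}$ for large $|x|$ and
$|\alpha|\le1$, uniformly in $t$. In \cite{De} he added decay in time, obtaining
estimates of the form
\begin{equation}\label{goal}
|\partial_x^\alpha u(x,t)|\le C\Bigl[\bigl(|x|\nu(x)\bigr)^{-1-|\alpha|/2}X_1(t)
+\bigl(|x|\nu(x)\bigr)^{(-1-|\alpha|/2)(1-\epsilon)}X_2(t)^\epsilon\Bigr]
\end{equation}
for $\epsilon\in[0,1]$, where $X_1$ and $X_2$ reflect the decay of the data.
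The main results of that article are \cite[Theorem 8.1]{De} for the linear
problem and \cite[Theorem 8.4]{De} for the nonlinear one. Our aim is a simpler
proof of both (Theorems \ref{Tlin} and \ref{Tnonlin}).

The proof in \cite{De} rests on Shen's theory of nonstationary layer potentials
on Lipschitz cylinders \cite{Shen}, as extended to \eqref{oseen} in \cite{De10}.
Three potentials are estimated in a boundary norm that involves a fractional
time derivative. The decay of the layer density is then obtained by an induction
over time scales, and the spatial estimates are quoted from
\cite{De13a,De13b,De13c}. We use none of this. Our argument has three parts.

First, testing \eqref{oseen} with a truncated fundamental solution bounds the
far field by the data and by one scalar function $h(t)$, the $L^2$-norm of
$u(t)$ near the body (section 4).

Second, $h$ decays (section 6); this is the heart of the matter. Multiply $u$ by
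a function $\eta(t)$ that rises from $0$ to $1$ on $[T,2T]$. This removes the
early data at the price of a new force $\eta'u$, which carries a factor $1/T$.
That force decays too slowly in space for the energy inequality. By duality,
however, it need only be integrated against a solution of the adjoint problem.
The two wakes lie on opposite sides of the body, and the integral converges.

Third, $(|x|\nu(x))^{1/2}$ is comparable to a function satisfying a triangle
inequality (section 2). This reduces the convolution estimates, including those
for the nonlinearity, to a single splitting of the domain of integration.

Several ingredients have precedents. Deducing global from local decay by a
cut-off is a classical strategy; see Kobayashi, Shibata \cite{KS}. A far-field
representation without the pressure was obtained in another way by Deuring
\cite{De21}. Hishida \cite{Hi} combined energy relations with duality to prove
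$L^q$-$L^r$ decay, and Takahashi, Watanabe \cite{TW} carried this over to
Lipschitz domains. Weighted $L^q$-$L^r$ estimates are given in \cite{Ta,As}.
These last four papers estimate Lebesgue norms of linear flows that vanish on
the boundary, and we know of no second proof of the theorems in \cite{De}.
Frequency-dependent liftings as in section 3 go back to Bamberger, Ha Duong
\cite{BH}, and our use of the Bogovski\u{\i} operator there follows \cite{MSW}.
The iteration over doubling radii in section 7 is an idea of Babenko \cite{Ba},
also used in \cite{De13b}. The splitting of time integrals in Lemma
\ref{LK}(d) and the interpolation in $\epsilon$ are taken from \cite{De}.

\section{Notation. A distance function adapted to the wake.}

We write $x=(x_1,x')$, $e_1=(1,0,0)$ and $B_R=\{|x|<R\}$. The radii $R_0,\rho,R$
are always such that the corresponding balls contain $\overline\Omega$, and
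$D_R:=D\cap B_R$. Functions on $D$ are extended by zero. We put
$(v,w):=\int v\cdot w\dd x$ and
$\fa(v,w):=(\nabla v,\nabla w)+\tau(\partial_1v,w)$. For $g=g(y,s)$ let
\[
g_\rho:=1_{B_\rho^c}\,g,\qquad
\|g\|_{q,s,T}:=\|g\|_{L^s(T,\infty;L^q)},\qquad \|g\|_{q,s}:=\|g\|_{q,s,0}.
\]
We abbreviate $j:=|\alpha|$, and $j\le1$ unless stated otherwise. A pair
$(\bar q,\bar s)\in[1,\infty)\times[1,\infty]$ is called {\em $j$-admissible} if
$3/(2\bar q)+1/\bar s<1-j/2$. Suprema are essential suprema. Constants $C,c>0$
may depend on $\Omega$, $\tau$, the fixed radii and exponents, and on those
norms of the data or of a given solution that are not displayed. They never
depend on $x,t,T,r$ or $\epsilon$.

Let $L^2_\sigma$ and $\V$ be the closures of
$\{V\in C_0^\infty(D)^3:\dv V=0\}$ in $L^2$ and in $H^1$. We use the following
general facts.

\begin{theorem}\label{Tstd}
{\rm(a) (\cite[sections II.6, III.4]{Ga})} $\|v\|_6\le C\|\nabla v\|_2$ for
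$v\in H^1(D)$, and $\V=\{v\in H^1_0(D)^3:\dv v=0\}$.

{\rm(b) (\cite[Theorem 2.5]{GHH})} There is a bounded linear operator
$\mathbb B:L^2(D_R)\to H_0^1(D_R)^3$ such that $\dv\mathbb Bg=g$ if $\int g=0$,
and $\|\mathbb Bg\|_2\le C\|g\|_{H^1(D_R)'}$.
\end{theorem}

Define
\[
\ell(x,t):=|x-\tau te_1|+\sqrt t,\qquad d(x):=\min_{t\ge0}\ell(x,t).
\]

\begin{lemma}\label{Ld} Let $\delta>0$.

{\rm(a)} $d(x)\le d(y)+\ell(x-y,t)$ for all $x,y\in\R^3$ and $t\ge0$.

{\rm(b)} $|x'|\le d(x)\le|x|$, and $d(x)=|x|$ if $x_1\le0$.

{\rm(c)} $c\,|x|\nu(x)\le d(x)^2\le C\,|x|\nu(x)$ for $|x|\ge\delta$.

{\rm(d)} $\ell(x-y,t)\ge c\,\ell(x,t)$ for $|x|\ge R$ and $|y|\le R-\delta$.

{\rm(e)} The following functions are integrable on $B_\delta^c$:
$|y|^{-A}\nu(y)^{-B}$ if $B\ge0$ and $A+\min\{1,B\}>3$; $d(y)^{-\beta}$ if
$\beta>4$; and $d(y)^{-\beta}d(-y)^{-2}$ if $\beta>1$.
\end{lemma}
\begin{pf}
Part (a) follows from $\ell(x,s+t)\le\ell(y,s)+\ell(x-y,t)$, and (b) is
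immediate. For (c), note that $\ell(x,t)^2$ is comparable to
\[
|x-\tau te_1|^2+2\tau t=(|x|-\tau t)^2+2\tau t\,\nu(x).
\]
This equals $2|x|\nu(x)$ if $\tau t=|x|$. It is at least $|x|\nu(x)$ if
$\tau t\ge|x|/2$, and at least $|x|^2/4\ge c|x|\nu(x)$ otherwise. Part (d) holds
because $\ell(x,t)\le\ell(x-y,t)+R$ and $\ell(x-y,t)\ge d(x-y)\ge c$.

In (e), choose $B'\in[0,1)$ with $B'\le B$ and $A+B'>3$. The first function is
at most $|y|^{-A-B'}(1-y_1/|y|)^{-B'}$, which is integrable in polar
coordinates. The other two reduce to the first by (b) and (c). In particular,
the third is comparable to $|y|^{-2-\beta/2}\nu(y)^{-\beta/2}$ for $y_1\ge0$,
and to $|y|^{-1-\beta}\nu(-y)^{-1}$ for $y_1\le0$.
\end{pf}

A translation and a dilation give the first of the following relations, and
$\ell(z,t)\ge|z_1-\tau t|$ gives the second:
\begin{align}
\|(r+\ell(\cdot,t))^{-3-j}\|_{q'}&=C(r+\sqrt t)^{-j-3/q}
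&&(r\ge0,\ 1\le q\le\infty,\ j+3/q>0),\label{kx}\\
\int_0^\infty(r+\ell(z,t))^{-\beta}\dd t&\le Cr^{1-\beta}
&&(r>0,\ \beta>1).\label{kt}
\end{align}
Put
\[
K_jg(x,t):=\int_0^t\!\int_{\R^3}\ell(x-y,t-s)^{-3-j}\,|g(y,s)|\dd y\dd s .
\]
Given $r>0$, we split $K_j=K_j^>+K_j^<$ according to whether
$\ell(x-y,t-s)\ge r/2$ or $\ell(x-y,t-s)<r/2$.

\begin{lemma}\label{LK} Let $1\le q\le2$ and $r>0$.

{\rm(a)} $K_j^>g\le Cr^{1-j-3/q}\|g\|_{q,2}$.

{\rm(b)} $K_j^>g\le Cr^{-2-j}\int\sup_s|g(y,s)|\dd y$.

{\rm(c)} If $d(x)\ge r$, only points $y$ with $d(y)\ge r/2$ contribute to
$K_j^<g(x,t)$, and $K_j^<g(x,t)\le Cr^{2-j}\sup\{|g(y,s)|:d(y)\ge r/2,\ s>0\}$.

{\rm(d)} If $t\ge2$ and $(\bar q,\bar s)$ is $j$-admissible, then
\[
K_jg(x,t)\le C\bigl(t^{(1-j-3/q)/2}\|g\|_{q,2}+\|g\|_{3/2,2,t/2}
+\|g\|_{\bar q,\bar s,t/2}\bigr).
\]
\end{lemma}
\begin{pf}
In $K_j^>$ we have $\ell\ge(r+\ell)/3$. So (a) follows from \eqref{kx} and
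H\"older's inequality, and (b) from \eqref{kt}. Part (c) follows from Lemma
\ref{Ld}(a) and the scaling relation $\iint_{\ell<r/2}\ell^{-3-j}=Cr^{2-j}$.
By \eqref{kx}, the inner integral in $K_jg$ is at most
\begin{equation}\label{inner}
C(t-s)^{-j/2-3/(2m)}\|g(s)\|_m\qquad(1\le m<\infty).
\end{equation}
For (d), take $m=q$ on $(0,t/2)$, $m=3/2$ on $(t/2,t-1)$ and $m=\bar q$ on
$(t-1,t)$, and apply H\"older's inequality in $s$.
\end{pf}

\section{The space $H_\infty$. An energy estimate.}

We recall the class of boundary data used in \cite{Shen,De}. Let $n$ be the
outward unit normal to $\Omega$, and let
$\partial_t^{1/2}b:=\pi^{-1/2}\partial_t\int_0^t(t-s)^{-1/2}b(s)\dd s$. Put
\[
\|b\|_{H_{T,\infty}}^2:=\int_T^\infty\bigl(\|b\|_{H^1(\partial\Omega)}^2
+\|\partial_t^{1/2}b\|_2^2+\|n\cdot\partial_tb\|_{H^{-1}(\partial\Omega)}^2\bigr)\dd t,
\qquad\|b\|_{H_\infty}:=\|b\|_{H_{0,\infty}} .
\]
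Call $b$ {\em smooth} if it is the restriction of a field in
$C_0^\infty(\R^4)^3$ vanishing for $t<0$. The space $H_\infty$ consists of those
$b\in L^2(\partial\Omega\times(0,\infty))^3$ with
$\int_{\partial\Omega}n\cdot b(t)=0$ for a.e.\ $t$ that are $L^2$-limits of
$\|\cdot\|_{H_\infty}$-Cauchy sequences of smooth fields. The functions
$\partial_t^{1/2}b$ and $n\cdot\partial_tb$ are the corresponding limits. Their
Laplace transforms are $\lambda^{1/2}\hat b$ and $\lambda\,n\cdot\hat b$, because
this is so for smooth fields. In particular they do not depend on the sequence.
Our assumption on $b$ will be
\begin{equation}\label{Hb}
b\in H_\infty,\qquad\|b\|_{H_{T,\infty}}\le CT^{-\zeta_2}\ \ (T\ge1)
\quad\text{for some }\zeta_2\in(0,1).
\end{equation}
Fix a smooth function $\eta_0:\R\to[0,1]$ with $\eta_0=0$ on $(-\infty,1]$ and
$\eta_0=1$ on $[2,\infty)$.

\begin{lemma}\label{Lcut}
Assume \eqref{Hb}. Let $T\ge2$ and $\eta(t):=\eta_0(t/T)$. Then
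$\eta b\in H_\infty$ and $\|\eta b\|_{H_\infty}\le CT^{-\zeta_2}$.
\end{lemma}
\begin{pf}
Only the fractional derivative needs attention. For smooth $b$, an integration
by parts gives
$\partial_t^{1/2}b(t)=(4\pi)^{-1/2}\int_{-\infty}^t(b(t)-b(s))(t-s)^{-3/2}\dd s$.
Hence
\[
\partial_t^{1/2}(\eta b)(t)-\eta(t)\,\partial_t^{1/2}b(t)
=(4\pi)^{-1/2}\int_0^t\frac{\eta(t)-\eta(s)}{(t-s)^{3/2}}\,b(s)\dd s .
\]
The kernel is at most $C\min\{(t-s)^{-1/2},(t-s)^{-3/2}\}$, so it defines an
operator that is bounded on $L^2$, uniformly in $T$. Thus the formula extends to
$b\in H_\infty$, and $\eta b\in H_\infty$. The range $s>T/2$ contributes at most
$CT^{-\zeta_2}$ to the $L^2$-norm. The integral over $s<T/2$ vanishes for $t<T$.
For $t>T$ its norm in $L^2(\partial\Omega)$ is at most
\[
Ct^{-3/2}\int_0^T\|b(s)\|_2\dd s\le Ct^{-3/2}\sum_{0\le k\le T}(1+k)^{-\zeta_2}
\le Ct^{-3/2}\,T^{1-\zeta_2}.
\]
The norm of the right-hand side in $L^2(T,\infty)$ is $CT^{-\zeta_2}$.
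\end{pf}

Let $\mathcal E:=L^1(0,\infty;L^2(D)^3)+L^2(0,\infty;L^{6/5}(D)^3)$. A {\em
solution with data $(f,a,b)$} is a field
$u\in L^2_{loc}([0,\infty);H^1(D)^3)$ with $\dv u=0$, $u|\partial\Omega=b$ and
\begin{equation}\label{weak}
(u(t),V)=(a,V)+\int_0^t\bigl[(f,V)-\fa(u,V)\bigr]\dd s
\qquad(V\in\V,\ \text{a.e. }t>0).
\end{equation}
This is the integrated form of the weak formulation in \cite{De}. For a given
radius $R$ we write
\[
h(t):=\|u(t)\|_{L^2(D_R)},\qquad
N_T(u):=\|h\|_{L^2(T,\infty)}+\|h\|_{L^\infty(T,\infty)} .
\]

\begin{theorem}\label{Ten}
For $f\in\mathcal E$, $a\in L^2_\sigma$ and $b\in H_\infty$ there is exactly one
solution $u$. It belongs to $C([0,\infty);L^2(D)^3)$, and for each $R$,
\[
N_0(u)+\|\nabla u\|_{2,2}\le C\bigl(\|f\|_{\mathcal E}+\|a\|_2+\|b\|_{H_\infty}\bigr).
\]
\end{theorem}
\begin{pf}
For $v\in\V$ we have $\fa(v,v)=\|\nabla v\|_2^2\ge c\|v\|_6^2$. So uniqueness
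and the case $b=0$ are covered by the usual energy method
\cite[section III.1]{Te}. It remains to treat $f=0$, $a=0$. For
$\lambda=\sigma+i\omega$ with $\sigma>0$, put $g:=\hat b(\lambda)$,
$\mu:=(1+|\lambda|)^{1/2}$ and
\[
M(\lambda):=\|g\|_{H^1(\partial\Omega)}+\mu\|g\|_2
+\mu^2\|n\cdot g\|_{H^{-1}(\partial\Omega)} .
\]
Plancherel's theorem gives $\int_\R M^2\dd\omega\le C\|b\|_{H_\infty}^2$,
uniformly in $\sigma$.

We first extend $g$ into a layer of width $1/\mu$. After a partition of unity we
may work in a chart where $D=\{y_3>\varphi(y_1,y_2)\}$. There we extend $g$
independently of $y_3$ and multiply by $(1-C\mu(y_3-\varphi))_+$. This yields
$W_0\in H^1(D)^3$ with trace $g$ and support in $B_R$, such that
\[
\mu\|W_0\|_2+\|\nabla W_0\|_2
\le C\bigl(\mu^{1/2}\|g\|_2+\mu^{-1/2}\|g\|_{H^1(\partial\Omega)}\bigr)
\le C\mu^{-1/2}M .
\]
The function $\dv W_0$ has mean zero. Green's formula and the interpolation
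inequality $\|\cdot\|_{H^{-1/2}}^2\le C\|\cdot\|_2\|\cdot\|_{H^{-1}}$ give
\[
\|\dv W_0\|_{H^1(D_R)'}\le\|W_0\|_2+C\|n\cdot g\|_{H^{-1/2}(\partial\Omega)}
\le C\mu^{-3/2}M .
\]
Hence $W:=W_0-\mathbb B\dv W_0$ is solenoidal, has trace $g$, vanishes outside
$B_R$, and satisfies $\mu\|W\|_2+\|\nabla W\|_2\le C\mu^{-1/2}M$.

By the Lax-Milgram lemma there is a unique $\hat u=W+v$, with $v$ in the
complexification of $\V$, such that $\lambda(\hat u,V)+\fa(\hat u,V)=0$ for
$V\in\V$. It does not depend on the choice of the extension $W$. Using a fixed
linear extension, one sees that it is holomorphic in $\lambda$. Testing with
$\bar v$ gives
\[
\lambda\|v\|_2^2+\|\nabla v\|_2^2+\tau(\partial_1v,\bar v)
=J:=-\lambda(W,\bar v)-\fa(W,\bar v),
\]
where $|J|\le C\mu^{-1/2}MQ$ with $Q:=\mu\|v\|_{L^2(D_R)}+\|\nabla v\|_2$. The
real part yields $\sigma\|v\|_2^2+\|\nabla v\|_2^2\le|J|$. Therefore
$|\lambda|\|v\|_2^2\le2|J|+\tau|J|^{1/2}\|v\|_2$, which implies
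$|\lambda|\|v\|_2^2\le C|J|$ if $|\lambda|\ge1$. If $|\lambda|\le1$ we use
$\|v\|_{L^2(D_R)}\le C\|\nabla v\|_2$. In both cases $Q^2\le C|J|$, so
$Q\le C\mu^{-1/2}M$ and
\[
\|\hat u\|_{L^2(D_R)}\le C\mu^{-3/2}M,\quad\|\nabla\hat u\|_2\le CM,\quad
\|\hat u\|_2\le C(1+\sigma^{-1/2})\,\mu^{-3/2}M .
\]
By the Paley-Wiener theorem, $\hat u$ is the Laplace transform of a field $u$
with $e^{-\sigma t}u\in L^2(0,\infty;H^1(D)^3)$ for all $\sigma>0$. Since the
transform is injective, $u$ is a solution with data $(0,0,b)$. As
$\mu^{-3/2}\le(1+|\omega|)^{-3/4}$, the norms of $\mu^{-3/2}M$ in
$L^1(\mathrm d\omega)$ and $L^2(\mathrm d\omega)$ are at most
$C\|b\|_{H_\infty}$. Fourier inversion and Plancherel's theorem now give the
continuity of $u$, and the asserted bound for $e^{-\sigma t}u$ uniformly in
$\sigma$. Let $\sigma\to0$.
\end{pf}

\section{The fundamental solution. A representation of the far field.}

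Let $\fH(z,t):=(4\pi t)^{-3/2}e^{-|z|^2/(4t)}$ and
\[
\Gamma_{kl}(z,t):=\delta_{kl}\fH(z,t)+\int_t^\infty\partial_k\partial_l\fH(z,s)\dd s,
\qquad\Lambda(z,t):=\Gamma(z-\tau te_1,t).
\]
The matrix $\Gamma(\cdot,t)$ is even and symmetric. It is the kernel of
$e^{t\Delta}$ composed with the Helmholtz projection of $\R^3$. For every
$\alpha$ we have $|\partial_z^\alpha\fH|\le C(|z|+\sqrt t)^{-3-|\alpha|}$, and
therefore
\begin{equation}\label{Lam}
|\partial_z^\alpha\Lambda(z,t)|\le C\,\ell(z,t)^{-3-|\alpha|}.
\end{equation}
Define
\[
\fI(a)(x,t):=\int\fH(x-y-\tau te_1,t)\,a(y)\dd y,\qquad
\fR(g)(t):=\int_0^t\Lambda(t-s)*g(s)\dd s .
\]
Suppose that $\|g\|_{3/2,\varrho}<\infty$ for some $\varrho>2$. By \eqref{kx}
and Young's inequality, $K_0g(t)\in L^3$ and $K_1g(t)\in L^{3/2}$ for each $t$.
So $\fR(g)(t)$ is well defined, and
$|\partial_x^\alpha\fR(g)(t)|\le CK_jg(t)$ a.e. If also
$\|g\|_{\bar q,\bar s}<\infty$ for a $1$-admissible pair, then by \eqref{inner}
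the time integral converges in the $C^1$-norm, so $\fR(g)(t)\in C^1(\R^3)^3$.

\begin{theorem}\label{Tfar}
Let $u$ be as in Theorem \ref{Ten}. Let $\rho<R$, and suppose
$\|f_\rho\|_{3/2,\varrho}<\infty$ for some $\varrho>2$. Put
\[
w:=u-\fI(a)-\fR(f_\rho),\qquad\tilde h(s):=h(s)+\|f(s)\|_{L^1(D_R)} .
\]
Then, for each $t>0$, the field $w(t)$ is smooth in $\{|x|>\rho\}$. For
$|x|\ge R$ and every $\alpha$,
\begin{equation}\label{far}
|\partial_x^\alpha w(x,t)|\le C\Bigl[\frac{h(t)}{|x|^{2+j}}
+\frac{\|a\|_2}{\ell(x,t)^{3+j}}
+\int_0^t\frac{\tilde h(s)}{\ell(x,t-s)^{3+j}}\dd s\Bigr].
\end{equation}
\end{theorem}
\begin{pf}
Fix $R'\in(\rho,R)$ and $\chi\in C_0^\infty(B_{R'})$ with $\chi=1$ near
$\overline{B_\rho}$. Let $\psi=\partial^\alpha\varphi$ with
$\varphi\in C_0^\infty(\{|x|>R\})^3$, and put
\[
\Phi(y,s):=\int\Lambda(x-y,t-s)\,\psi(x)\dd x,\qquad
P(y):=\int\frac{\dv\psi(x)}{4\pi|x-y|}\dd x .
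\]
The field $\Phi$ is solenoidal and lies in $C^1([0,t];H^k(\R^3)^3)$ for all $k$.
It satisfies $L\Phi=0$, where $L:=\partial_s+\Delta+\tau\partial_1$, and
$\Phi(t)=\psi+\nabla P$. Define
\[
\Phi^c(y,s):=\operatorname{curl}\Bigl(\chi(y)\int_0^1\Phi(\theta y,s)\times\theta y\dd\theta\Bigr).
\]
This field is solenoidal and supported in $B_{R'}$. By Poincar\'e's formula for
a vector potential it equals $\Phi$ on $B_\rho$. Thus $Z:=\Phi-\Phi^c$ vanishes
near $\partial\Omega$ and belongs to $C^1([0,t];\V)$. Equation \eqref{weak} and
the product rule give
\[
(u(t),Z(t))=(a,Z(0))+\int_0^t\bigl[(f,Z)+(u,LZ)\bigr]\dd s .
\]
Since $(1-\chi)P\in H_0^1(D)$ and $\dv u=0$, we have
$(u(t),\nabla P)=(u(t),\nabla(\chi P))$. Since $a$ is solenoidal in $\R^3$, we
have $(a,\Phi(0))=(\fI(a)(t),\psi)$. By Fubini's theorem,
$\int_0^t(f_\rho,\Phi)\dd s=(\fR(f_\rho)(t),\psi)$. Therefore
\begin{align*}
(w(t),\psi)={}&\bigl(u(t),\Phi^c(t)-\nabla(\chi P)\bigr)-(a,\Phi^c(0))\\
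&+\int_0^t\bigl[(f-f_\rho,\Phi)-(f,\Phi^c)-(u,L\Phi^c)\bigr]\dd s .
\end{align*}
Every spatial integral on the right extends over $D_{R'}$ only. Because
$L\Phi=0$, both $|\Phi^c|$ and $|L\Phi^c|$ are at most
$C\|\Phi(s)\|_{C^3(B_{R'})}$. Move the derivatives from $\varphi$ to the
kernels. By \eqref{Lam} and Lemma \ref{Ld}(c), (d), we get for $0\le s\le t$
\[
\|\Phi(s)\|_{C^3(B_{R'})}\le C\int\frac{|\varphi(x)|\dd x}{\ell(x,t-s)^{3+j}},\qquad
\|P\|_{C^1(B_{R'})}\le C\int\frac{|\varphi(x)|\dd x}{|x|^{2+j}} .
\]
So $|(w(t),\partial^\alpha\varphi)|$ is bounded by the integral of $|\varphi|$
against the right-hand side of \eqref{far}. As $\varphi$, $\alpha$ and $R>\rho$
are arbitrary, the theorem follows.
\end{pf}

\begin{corollary}\label{Cfar}
Suppose in addition that $\|f\|_{3/2,2}<\infty$. Then, for $|x|\ge R$, we have
$\|w(x,\cdot)\|_{L^2(0,\infty)}\le Cd(x)^{-2}$ and
\[
|\partial_x^\alpha w(x,t)|\le Cd(x)^{-2-j}\bigl(N_{t/2}(u)+\|f\|_{3/2,2,t/2}\bigr)
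+C\bigl(d(x)+\sqrt t\bigr)^{-5/2-j}.
\]
\end{corollary}
\begin{pf}
By Theorem \ref{Ten}, $\tilde h\in L^2(0,\infty)$. The first claim follows from
Young's inequality and \eqref{kt} with $r=d(x)$. For the second, apply the
Cauchy-Schwarz inequality and \eqref{kt}, with $r=d(x)$ on $(t/2,t)$ and with
$r=d(x)+\sqrt t$ on $(0,t/2)$. In each case $\ell(x,t-s)\ge cr$.
\end{pf}

\section{Decay of the potentials $\fR(f)$ and $\fI(a)$.}

As in \cite{De}, we assume that for $|y|>R_0$,
\begin{align}
|f(y,s)|&\le\gamma(s)\,|y|^{-A}\nu(y)^{-B},\label{Hf}\\
|\partial^\alpha a(y)|&\le C\bigl(|y|\nu(y)\bigr)^{-1-|\alpha|/2-\kappa_0}
\qquad(|\alpha|\le1).\label{Ha}
\end{align}
Here $\gamma\in L^2(0,\infty)\cap L^{\varrho_0}(0,\infty)$ for some
$\varrho_0\in(2,\infty)$, and
\[
A>2,\quad0\le B\le3/2,\quad A+\min\{1,B\}>3,\quad A+B\ge7/2,\quad\kappa_0>0 .
\]
The field $a$ belongs to $L^2_\sigma$ and is weakly differentiable in
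$\{|y|>R_0\}$. Lemma \ref{Ld}(e) shows that $\|f_{R_0}\|_{1,2}<\infty$. Since
$A\ge B$ and $\nu(y)\le C|y|$ for $|y|>R_0$, we also have
\begin{equation}\label{f72}
|f_{R_0}(y,s)|\le C\gamma(s)\,d(y)^{-7/2}.
\end{equation}
In particular $\|f_{R_0}\|_{q,\varrho_0}<\infty$ for all $q\ge3/2$, and the pair
$(q,\varrho_0)$ is $1$-admissible for large $q$.

\begin{lemma}\label{Lf}
For $|x|\ge R_0$ and $t>0$,
\[
K_jf_{R_0}(x,t)\le Cd(x)^{-2-j},\qquad
\|K_0f_{R_0}(x,\cdot)\|_{L^2(0,\infty)}\le Cd(x)^{-1}.
\]
\end{lemma}
\begin{pf}
Take $r=d(x)\ge c$. For $K_j^>$, the first bound is Lemma \ref{LK}(a) with
$q=1$. The second follows from Young's inequality, because
$\int_0^\infty(r+\sqrt s)^{-3}\dd s=C/r$. In $K_j^<$ we have $d(y)\ge r/2$ and
$\ell^{-3-j}\le r^{1-j}\ell^{-4}$. So \eqref{f72} and \eqref{kx} give
\[
K_j^<f_{R_0}(x,t)\le Cr^{-5/2-j}\int_0^{\min\{t,r^2\}}s^{-1/2}\gamma(t-s)\dd s .
\]
With $\varrho:=\min\{\varrho_0,4\}$, the integral is at most
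$Cr^{1-2/\varrho}\|\gamma\|_\varrho\le Cr^{1/2}$. Its norm in $L^2(0,\infty)$ is
at most $2r\|\gamma\|_2$.
\end{pf}

\begin{lemma}\label{La}
Let $R>R_0$. Then $|\partial_x^\alpha\fI(a)(x,t)|\le C(d(x)+\sqrt t)^{-2-j}$ for
$|x|\ge R$ and $t>0$.
\end{lemma}
\begin{pf}
Take $\chi\in C_0^\infty(B_R)$ with $\chi=1$ near $\overline{B_{R_0}}$. By Lemma
\ref{Ld}(d), the part $\chi a$ contributes at most $C\ell(x,t)^{-3-j}$. The rest
$\tilde a:=(1-\chi)a$ satisfies
$|\partial^\alpha\tilde a|\le C(1+d)^{-2-j-2\kappa_0}$ on $\R^3$. As
$d(y)\ge|y'|$, it follows that $\int_{\R^2}|\tilde a(y_1,y')|\dd y'\le C$.

Fix $x$ and $t$, and put $r=d(x)$. If $\sqrt t>r/4$, let $\theta=0$. Otherwise
let $\theta$ be a cut-off function with $|\nabla\theta|\le C/r$ that equals $1$
for $|x-\tau te_1-y|\le r/8$ and vanishes for $|x-\tau te_1-y|\ge r/4$. On its
support $d(y)\ge r/2$, by Lemma \ref{Ld}(a). Hence
\[
|\partial_x^\alpha\fI(\theta\tilde a)|\le\|\partial^\alpha(\theta\tilde a)\|_\infty
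\le C(r+\sqrt t)^{-2-j}.
\]
On the support of $1-\theta$ we have $\ell(x-y,t)\ge r/8$. So the part
$(1-\theta)\tilde a$ contributes at most
$C\int_\R(r+\sqrt t+|x_1-\tau t-y_1|)^{-3-j}\dd y_1=C(r+\sqrt t)^{-2-j}$.
\end{pf}

\section{Temporal decay of the velocity near the body.}

The next theorem takes the place of the decay estimate for the layer density in
\cite[Theorem 7.1]{De}.

\begin{theorem}\label{Tloc}
Let $u$ be the solution with data $(f,a,b)$, where $\|f\|_{6/5,2}<\infty$,
$a\in L^2_\sigma$, and $b$ satisfies \eqref{Hb}. Suppose that for some
$p\in(2,\infty]$,
\begin{equation}\label{Lp}
\|u(y,\cdot)\|_{L^p(0,\infty)}\le Cd(y)^{-2+2/p}\qquad(|y|\ge2R).
\end{equation}
Let $q\in[1,3/2)$. Then, for $T\ge2$,
\[
N_{2T}(u)\le C\bigl(\|f\|_{q,2,T}+\|f\|_{3/2,2,T}+T^{-\zeta_2}+T^{-1/2-1/p}\bigr).
\]
\end{theorem}
\begin{pf}
Take $\eta$ as in Lemma \ref{Lcut}. Then $\eta u$ is the solution with data
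$(\eta f+\eta'u,0,\eta b)$. Let $v$ be the solution with data
$(\eta f+\eta'u,0,0)$. By Theorem \ref{Ten} and Lemma \ref{Lcut},
\[
N_{2T}(u)\le N_0(\eta u)\le N_0(v)+CT^{-\zeta_2}.
\]
We estimate $N_0(v)$ by duality. Let $t_0>0$ and
$G\in C_0^\infty(D_R\times(0,t_0))^3$, with $\|G\|_{2,1}\le1$ or
$\|G\|_{2,2}\le1$. Let $z\in L^2(0,t_0;\V)$ solve the adjoint problem
\[
-\partial_sz-\Delta z-\tau\partial_1z+\nabla\pi=G,\qquad z(t_0)=0,
\]
and put $z=0$ for $s>t_0$. The time derivatives of $v$ and $z$ lie in
$L^2(0,t_0;\V')$, so
\begin{equation}\label{dual}
\int_0^\infty(v,G)\dd s=\int_0^\infty(\eta f+\eta'u,z)\dd s .
\end{equation}

The field $z(-y,t_0-s)$ solves the forward problem outside the body $-\Omega$,
with zero initial and boundary data and a force supported in $B_R$. Theorem
\ref{Ten} gives $\|z\|_{6,2}\le C$. Apply \eqref{far} to this field, with the
radii $R,2R$ in place of $\rho,R$; both potentials then vanish. Here $h$ is
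bounded in $L^2(0,\infty)$, and $\tilde h$ in $L^1+L^2$. Hence
$\|k*\tilde h\|_2\le C(\|k\|_1+\|k\|_2)$ for every kernel $k$ on $(0,\infty)$.
We use this first with $k(s)=\ell(y,s)^{-3}$ and \eqref{kt}. We use it again with
\[
k(s)=\|\ell(\cdot,s)^{-3}\|_{L^{q'}(B_{2R}^c)}\le C(1+s)^{-3/(2q)},
\]
which is integrable since $q<3/2$. Note also that
$|y|^{-2}\in L^{q'}(B_{2R}^c)$. Undoing the reflection, we obtain
\[
\|z(y,\cdot)\|_{L^2(0,\infty)}\le Cd(-y)^{-2}\quad(|y|\ge2R),\qquad
\|z_{2R}\|_{q',2}\le C .
\]

Now return to \eqref{dual}. By Theorem \ref{Ten},
$u\in L^2(D_{2R}\times(0,\infty))^3$. So the region $D_{2R}$ contributes at most
$C(\|f\|_{3/2,2,T}+T^{-1})$. In the region $B_{2R}^c$, the term $\eta f$
contributes at most $C\|f\|_{q,2,T}$. Finally, H\"older's inequality gives
$\|\eta'u(y,\cdot)\|_2\le CT^{-1/2-1/p}\|u(y,\cdot)\|_p$. Thus
\[
\int_{B_{2R}^c}\int_0^\infty|\eta'u|\,|z|\dd s\dd y
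\le CT^{-1/2-1/p}\int_{B_{2R}^c}d(y)^{-2+2/p}\,d(-y)^{-2}\dd y .
\]
The last integral is finite by Lemma \ref{Ld}(e), because $2-2/p>1$. Take the
supremum over $G$ and $t_0$.
\end{pf}

\section{Main results.}

Throughout this section, $b$ satisfies \eqref{Hb}, and $f$ and $a$ satisfy the
conditions stated at the beginning of section 5. We further assume that
$\|f\|_{3/2,2}<\infty$ and that, for some $\hat q\in[1,3/2)$ and $\zeta_1>0$,
\begin{equation}\label{Hft}
\|f\|_{\hat q,2,T}+\|f\|_{3/2,2,T}\le CT^{-\zeta_1}\qquad(T\ge1).
\end{equation}
Since $\|f_{R_0}\|_{1,2}<\infty$, we then have $\|f\|_{q,2}<\infty$ for all
$q\in[1,3/2]$.

\begin{theorem}\label{Tlin}
There is a unique solution $u$ with data $(f,a,b)$. Let $R>R_0$ and
$j=|\alpha|\le1$, and let $(\bar q,\bar s)$ be $j$-admissible. Then \eqref{goal}
holds for $|x|\ge R$, $t>0$ and $\epsilon\in[0,1]$, with
\[
X_1(t)=(1+t)^{-\min\{\zeta_1,\zeta_2\}},\qquad
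X_2(t)=(1+t)^{-\min\{\zeta_1,\,1+j/2\}}+\|f_{R_0}\|_{\bar q,\bar s,t/2}.
\]
\end{theorem}
\begin{pf}
Theorem \ref{Ten} provides $u$. Write $u=\fI(a)+\fR(f_{R_0})+w$. Each term is
$C^1$ in $x$ for $|x|>R_0$. Corollary \ref{Cfar} and Lemmas \ref{Lf} and
\ref{La} give
\begin{equation}\label{space}
|\partial_x^\alpha u(x,t)|\le Cd(x)^{-2-j}\qquad(|x|\ge R,\ t>0),
\end{equation}
which settles the case $t\le8$. They also give
$\|u(x,\cdot)\|_{L^2(0,\infty)}\le Cd(x)^{-1}$. By interpolation, \eqref{Lp}
holds for every $p>2$. Choose $p$ with $1/2+1/p\ge\zeta_2$. For $t\ge8$, Theorem
\ref{Tloc} then shows that $N_{t/2}(u)\le CX_1(t)$. Corollary \ref{Cfar}, Lemma
\ref{La} and Lemma \ref{LK}(d) with $q=1$ now yield
\begin{equation}\label{time}
|\partial_x^\alpha u(x,t)|\le Cd(x)^{-2-j}X_1(t)+CX_2(t).
\end{equation}
In view of \eqref{space}, we may replace $X_2$ here by
$\min\{d^{-2-j},X_2\}\le d^{(-2-j)(1-\epsilon)}X_2^\epsilon$. By Lemma
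\ref{Ld}(c) this is \eqref{goal}.
\end{pf}

Theorem \ref{Tlin} contains the estimate of \cite[Theorem 8.1, Corollary 8.1]{De};
take $R_0=\max\{R_1,R_2\}$ in the notation of that article. The hypotheses there
include ours, and the exponents there satisfy
\begin{equation}\label{rhos}
\varrho_1\le\min\{\zeta_1,\zeta_2\},\qquad\varrho_2\le\min\{\zeta_1,\,1+j/2\}.
\end{equation}
In \cite{De}, the field $u$ is introduced as the sum of two volume potentials
and a single layer potential. The facts that the layer density exists uniquely
and that this sum is the solution of \eqref{weak} are quoted there from
\cite[Theorem 2.26]{De13a}. They matter here only for identifying the two
statements. If $f$ and $a$ have compact support, we may take $\zeta_1=2$ and
$f_{R_0}=0$, which gives \cite[Corollary 8.2]{De}.

\vspace{1ex}
We pass to the nonlinear problem. Let $\widetilde\tau\in\R$. Of the stationary
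flow $U$ we need only the following properties, which the flow considered in
\cite{De} has once $R_0$ is enlarged:
\[
U\in L^6(D)^3,\quad\nabla U\in L^2(D)^9,\quad
|\partial^\alpha U(x)|\le C\bigl(|x|\nu(x)\bigr)^{-1-|\alpha|/2}
\quad(|x|\ge R_0,\ |\alpha|\le1).
\]
From now on $u$ is a given {\em $L^2$-strong solution}. This means that
$u\in L^\infty(0,\infty;H^1(D)^3)$, $\|\nabla u\|_{2,2}<\infty$, and $u$ is the
solution with data $(f+F,a,b)$, where $F$ is defined by \eqref{F}. No smallness
is assumed.

By Lemma \ref{Ld}(e), $U\in L^m$ for $2<m\le6$ and $\nabla U\in L^m$ for
$4/3<m\le2$. The inequalities of H\"older and Sobolev therefore give
\begin{equation}\label{Fq}
\|F(t)\|_q\le C\|\nabla u(t)\|_2\qquad(9/8\le q\le3/2).
\end{equation}
The right-hand side belongs to $L^2(0,\infty)\cap L^\infty(0,\infty)$. So
Corollary \ref{Cfar} applies with $f+F$ in place of $f$. Together with Lemmas
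\ref{Lf} and \ref{La} it shows that, whenever $R_0\le\rho<R$,
\begin{equation}\label{basic}
|\partial_x^\alpha u(x,t)|\le Cd(x)^{-2-j}+CK_jF_\rho(x,t)
\qquad(t>0,\ \text{a.e. }x\in B_R^c).
\end{equation}
We first reprove the spatial estimate of \cite{De13b}.

\begin{theorem}\label{Tspace}
Every $L^2$-strong solution satisfies \eqref{space}, for each $R>R_0$.
\end{theorem}
\begin{pf}
{\em Step 1: boundedness.} Write $g\in\mathcal U_q$ if, for each $\rho>R_0$, the
$L^q$-norms of $g_\rho(t)$ over unit balls are bounded uniformly in the ball and
in $t$. Split $K_j$ with $r=1$. The function $K_j^>F$ is bounded, by Lemma
\ref{LK}(a). The kernel of $K_j^<$ has bounded support, and by \eqref{kx} it
lies in $L^1(0,1;L^{m'})$ if $j+3/m<2$. Hence \eqref{basic} and Young's
inequality show that
\[
F\in\mathcal U_q\ \text{ and }\ 0\le1/q-1/\tilde q<(2-j)/3
\quad\text{imply}\quad\nabla^ju\in\mathcal U_{\tilde q}.
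\]
By \eqref{Fq}, $F\in\mathcal U_{3/2}$. Thus $u\in\mathcal U_{10}$ and
$\nabla u\in\mathcal U_{5/2}$, so $F\in\mathcal U_2$. Then
$u\in\mathcal U_\infty$ and $\nabla u\in\mathcal U_4$, so $F\in\mathcal U_4$.
Finally $\nabla u\in\mathcal U_\infty$.

{\em Step 2: a first rate.} For $r\ge2R_0$ put
$\phi_j(r):=\sup\{|\nabla^ju(x,t)|:d(x)\ge r,\ t>0\}$. These functions are
bounded by Step 1. Let $r$ be large and $d(x)\ge r$. Lemma \ref{LK}(a) with
$q=9/8$ gives $K_j^>F\le Cr^{-5/3-j}$. On the set $E_r:=\{d\ge r/2\}$ we have
\[
|F|\le C\bigl(\phi_0(r/2)+r^{-2}\bigr)|\nabla u|+Cr^{-3}\phi_0(r/2).
\]
Use \eqref{inner} with $m=2$, and split the time integral at $t-s=\delta$. This
gives
\[
K_0(1_{E_r}\nabla u)\le C\delta^{1/4}\|\nabla u\|_{2,\infty}
+C\delta^{-1/4}\|1_{E_r}\nabla u\|_{2,2}\qquad(\delta>0).
\]
So the left-hand side tends to zero as $r\to\infty$, uniformly in $x$ and $t$.
From \eqref{basic} and Lemma \ref{LK}(c) we conclude that
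\[
\phi_0(r)\le Cr^{-5/3}+o(1)\,\phi_0(r/2).
\]
Hence $r^{5/3}\phi_0(r)\le C+\frac12(r/2)^{5/3}\phi_0(r/2)$ for large $r$, and
iteration gives $\phi_0(r)\le Cr^{-5/3}$. With this bound, \eqref{basic} and
Lemma \ref{LK}(c) yield
\[
\phi_1(r)\le Cr^{-8/3}+Cr^{-2/3}\phi_1(r/2).
\]
The same iteration gives $\phi_1(r)\le Cr^{-8/3}$.

{\em Step 3: the full rate.} Let $R_0<\rho<R$. By Steps 1 and 2,
$|F_\rho|\le Cd^{-13/3}$, and $d^{-13/3}$ is integrable on $B_\rho^c$. Lemma
\ref{LK}(b), (c) with $r=d(x)$ give $K_jF_\rho\le Cd^{-2-j}$ on $B_R^c$. Insert
this into \eqref{basic}. Since $\|F_\rho\|_{6,\infty}<\infty$, the field $u(t)$
is $C^1$ for $|x|>\rho$, so the estimate holds at every point.
\end{pf}

\begin{theorem}\label{Tnonlin}
Let $u$ be an $L^2$-strong solution, $R>R_0$ and $j=|\alpha|\le1$. The following
estimates hold for $|x|\ge R$, $t>0$ and $\epsilon\in[0,1]$.

{\rm(a)} There is a bounded function $X>0$ with $X(t)\downarrow0$ as
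$t\to\infty$ such that
\[
|\partial_x^\alpha u(x,t)|\le C\bigl(|x|\nu(x)\bigr)^{(-1-j/2)(1-\epsilon)}X(t)^\epsilon .
\]

{\rm(b)} Suppose that $\widetilde\tau=0$ and
$\|\nabla u(t)\|_2\le Ct^{-\kappa_1}$ for $t>1$, with some $\kappa_1>0$. Let
$0<\kappa<\kappa_1$, and let $(\bar q,\bar s)$ be $j$-admissible. Then
\eqref{goal} holds with
\[
X_1(t)=(1+t)^{-\min\{\zeta_1,\zeta_2,1/2,\kappa\}},\quad
X_2(t)=(1+t)^{-\min\{\zeta_1,\,1+j/2,\,\kappa_1\}}+\|f_{R_0}\|_{\bar q,\bar s,t/2}.
\]

{\rm(c)} In the situation of {\rm(b)}, let $f$ and $a$ be bounded with compact
support, and let $\zeta_2\ge1/2$. Then, for all sufficiently small $\delta>0$,
\eqref{goal} holds with
\[
X_1(t)=(1+t)^{-\min\{1/2,\kappa_1\}+\delta},\qquad
X_2(t)=(1+t)^{-\min\{1+j/2,\,\kappa_1\}-\delta}.
\]
\end{theorem}
\begin{pf}
Fix $\rho\in(R_0,R)$ and $q\in[\max\{\hat q,9/8\},3/2)$. By interpolation,
\eqref{Hft} holds with $q$ in place of $\hat q$. By Theorem \ref{Tspace}, we may
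apply Theorem \ref{Tloc} with $p=\infty$ and the force $f+F$. Exactly as in the
linear case, we obtain \eqref{time} for $t\ge8$, with $X_1,X_2$ replaced by
\begin{align*}
Y_1(t)&:=t^{-\min\{\zeta_1,\zeta_2,1/2\}}+\|F\|_{q,2,t/4}+\|F\|_{3/2,2,t/4},\\
Y_2(t)&:=t^{-\min\{\zeta_1,\,1+j/2\}}+\|f_{R_0}\|_{\bar q,\bar s,t/2}
+\sup_xK_jF_\rho(x,t).
\end{align*}
As before, \eqref{space} covers bounded $t$ and turns \eqref{time} into
\eqref{goal}. It remains to estimate $Y_1$ and $Y_2$ for large $t$.

(a) By \eqref{Fq}, $Y_1(t)\to0$. With $\bar s=\varrho_0$ and $\bar q$ large,
$\|f_{R_0}\|_{\bar q,\bar s,t/2}\to0$. Since $F_\rho$ is bounded,
$\|F_\rho(t)\|_6\le C\|F(t)\|_{3/2}^{1/4}$, so $\|F_\rho\|_{6,8}<\infty$. Lemma
\ref{LK}(d) with the pair $(6,8)$ now shows that $Y_2(t)\to0$. Therefore
\[
X(t):=(1+t)^{-1}+\sup\{|\partial_x^\alpha u(x,s)|:|x|\ge R,\ s\ge t\}
\]
is bounded and decreases to zero. Interpolate between
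$|\partial_x^\alpha u|\le X$ and \eqref{space}.

(b) Now $|F|\le C|u||\nabla u|$. We estimate $u$ by interpolation between $L^2$
and $L^6$, and use that $\nabla u$ is bounded on $B_\rho^c$. This gives
\begin{equation}\label{Fb}
\|F(t)\|_m\le C\|\nabla u(t)\|_2^{1+3(1-1/m)}\quad(1\le m\le3/2),\qquad
\|F_\rho(t)\|_6\le C\|\nabla u(t)\|_2 .
\end{equation}
Hence $\|F\|_{1,2}<\infty$, $\|F\|_{m,2,T}\le CT^{-3\kappa_1(1-1/m)}$ and
$\|F_\rho\|_{6,\infty,T}\le CT^{-\kappa_1}$ for $T\ge1$. Choosing $q$ close to
$3/2$, we get $Y_1\le CX_1$. Lemma \ref{LK}(d), with the exponent $1$ and the
pair $(6,\infty)$, gives $Y_2\le CX_2$.

(c) We may take $\zeta_1=2$, so (b) gives the stated $X_1$. For large $t$, both
$|\partial_x^\alpha\fI(a)|$ and $K_jf_\rho$ are at most $Ct^{-(3+j)/2}$. By
Corollary \ref{Cfar}, the first two terms of $Y_2$ may thus be replaced by
$t^{-5/4-j/2}$. From \eqref{Fb} we have $\|F(s)\|_1\le C(1+s)^{-\kappa_1}$ and
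$\|F(s)\|_{3/2}\le C(1+s)^{-2\kappa_1}$, and by interpolation
$\|F_\rho(s)\|_4\le C(1+s)^{-7\kappa_1/6}$. Use \eqref{inner} with $m=1$, $3/2$
and $4$ on $(0,t/2)$, $(t/2,t-1)$ and $(t-1,t)$, respectively. The result is
\[
K_jF_\rho(x,t)\le C\bigl(t^{-(1+j)/2-\min\{\kappa_1,3/4\}}
+t^{-2\kappa_1}\log t+t^{-7\kappa_1/6}\bigr).
\]
For small $\delta$, each of these terms, and also $t^{-5/4-j/2}$, is at most
$CX_2(t)$.
\end{pf}

Parts (a), (b) and (c) contain the three estimates of \cite[Theorem 8.4]{De}.
The first is stated here with a multiplicative constant, as in the introduction
of \cite{De}. In the second, the two exponents in \cite{De} are at most
\[
\min\{\varrho_1,\ 3/(2q_1)-1,\ 3\kappa_1(1-1/\hat q_1)\}\quad\text{and}\quad
\min\{\varrho_2,\ 2\kappa_1/\bar q_1\},
\]
where $q_1,\hat q_1\in(1,3/2)$ and $\bar q_1\ge2$. By \eqref{rhos}, they do not
exceed those of (b) with $\kappa=3\kappa_1(1-1/\hat q_1)$. The third is (c),
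except that for $j=1$ it has $2\kappa_1/3$ in place of $\kappa_1$ in $X_2$.

\end{document}
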